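\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\RP}{\mathbb{RP}}
\newcommand{\Sph}{\mathbb S}
\newcommand{\Ncov}{N_{\rm cov}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\sconv}{sconv}
\DeclareMathOperator{\per}{per}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\title[Diameter-one sets in $\R^n$, $n\ge5$]{Diameter-one sets that cannot be covered by $n+1$ diameter-one balls in every dimension $n\ge5$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
For every $n\ge5$ we construct a finite set of diameter $1$ in $\R^n$ such that, however it is divided into $n+1$ parts, some part contains three points which lie in no ball of diameter $1$. In particular, $n+1$ such balls do not cover the set. For $n\ge8$ we give finite sets which require at least $n+3$ balls. The five-dimensional example is a subset of the Veronese surface, which Arman, Bondarenko, Prymak and Radchenko showed cannot be covered by six balls of radius $0.50001$. We raise this radius to $0.501$, and we show that exactly seven parts are needed for this surface in the three-point problem. The main step compares the faces of a dodecahedron with its Petrie polygons.
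\end{abstract}
\maketitle

\section{Introduction}
Denote by $\Ncov(A,r)$ the smallest number of closed balls of radius $r$ whose union contains a bounded set $A\subset\R^n$. Gr\"unbaum's covering problem~\cite{Grunbaum} concerns the numbers
\[
 g_n=\sup\{\Ncov(A,1/2):A\subset\R^n,\ \diam A=1\}.
\]
The inequality $g_n\le n+1$ holds for $n\le3$, see~\cite{Katz}, and $g_4\le7$ by~\cite{ABPR4}. As $n\to\infty$ the growth of $g_n$ is exponential~\cite{BL,ABP,ABPRsym}.

Recently Arman, Bondarenko, Prymak and Radchenko~\cite{ABPR} proved that $g_5\ge7$. Their example, related to the nine-dimensional counterexample to Borsuk's conjecture~\cite{OpenAI}, is the Veronese surface
\[
 V=\{p(u):u\in\Sph^2\},\qquad p(u)=\frac{uu^T-I/3}{\sqrt2}.
\]
It lies in the five-dimensional space of real symmetric $3\times3$ matrices of trace zero, with $\norm A^2=\tr(A^2)$. They showed that $\Ncov(V,0.50001)\ge7$, although $V$ splits into six sets of diameter less than $1$. Thus pairs of points do not explain why six balls are too few. We show that triples do.

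Call a set \emph{$3$-small} if every three of its points lie in some closed ball of radius $1/2$, and let $N_3(A)$ be the smallest number of $3$-small parts into which $A$ can be divided. Clearly $N_3(A)\le\Ncov(A,1/2)$. A $3$-small set need not fit in a ball of radius $1/2$, as the regular tetrahedron with edge $\sqrt3/2$ shows.

\begin{theorem}\label{thm:main}
We have $N_3(V)=7$. For every $n\ge5$ there is a finite set $F\subset\R^n$ of diameter $1$ with $N_3(F)\ge n+2$. In particular, $g_n\ge n+2$ for all $n\ge5$.
\end{theorem}

So $n=4$ is the only dimension in which the inequality $g_n\le n+1$ is undecided. For covers by balls we have two further results.

\begin{theorem}\label{thm:radius}
The set $V$, and some finite subset of $V$ of diameter $1$, cannot be covered by six closed balls of radius $0.501$.
\end{theorem}

\begin{theorem}\label{thm:complex}
For every $n\ge8$ there is a finite set $F\subset\R^n$ of diameter $1$ with $\Ncov(F,1/2)\ge n+3$. In particular, $g_8\ge11$.
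\end{theorem}

Theorem~\ref{thm:complex} uses the complex analogue of $V$. Complex projectors were applied to Borsuk's problem, in higher dimensions, by Glazyrin~\cite{Glazyrin}.

We have not been able to decide whether $g_4\ge6$, or whether $\Ncov(V,1/2)\ge8$. The equality $N_3(V)=7$ shows that the second question cannot be answered affirmatively by considering triples alone.

In Section~\ref{sec:triangles} we express $3$-smallness as a bound on the perimeters of spherical triangles. Section~\ref{sec:covering} starts from the nerve argument of~\cite{ABPR} and replaces the area estimate used there by a count of lengths. In Section~\ref{sec:completion} we pass to higher dimensions and prove the lower bounds in Theorem~\ref{thm:main}. Sections~\ref{sec:area} and~\ref{sec:complex} contain the proofs of Theorems~\ref{thm:radius} and~\ref{thm:complex}, and Section~\ref{sec:seven} divides $V$ into seven $3$-small sets.

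\section{Triangles and ball sections of the quadratic image}\label{sec:triangles}

\subsection{Three points}
For unit vectors $u,v$ let $d(u,v)=\arccos(u\cdot v)$ and $\delta(u,v)=\arccos|u\cdot v|$. Since $\tr(uu^Tvv^T)=(u\cdot v)^2$,
\begin{equation}\label{eq:distance}
 \norm{p(u)}^2=\frac13,\qquad \norm{p(u)-p(v)}=\sin\delta(u,v).
\end{equation}
Put $\per(u,v,w)=\delta(u,v)+\delta(v,w)+\delta(w,u)$. An inequality equivalent to the one in the next lemma appears, in a different context, in a criterion of Caves, Fuchs and Schack~\cite{CFS} for three quantum states.

\begin{lemma}\label{lem:triple}
The points $p(u_1),p(u_2),p(u_3)$ lie in a closed ball of radius $1/2$ if and only if $\per(u_1,u_2,u_3)\le\pi$.
\end{lemma}

\begin{proof}
The squared radius of the smallest ball containing points $x_i$ is
\[
 \min_c\max_\lambda\sum_i\lambda_i\norm{x_i-c}^2
 =\max_\lambda\sum_{i<j}\lambda_i\lambda_j\norm{x_i-x_j}^2,
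\]
where $\lambda$ runs over probability vectors; this is the minimax theorem. Write $\delta_{ij}=\delta(u_i,u_j)\in[0,\pi/2]$. By~\eqref{eq:distance}, the radius is at most $1/2$ exactly when the form
\[
 q(\lambda)=\sum_{i,j}\lambda_i\lambda_j\cos2\delta_{ij}
\]
is nonnegative for all $\lambda\ge0$. This form decreases when the angles increase within $[0,\pi/2]$. If the three angles have sum $\pi$, then their doubles are the angles between three unit vectors $z_i$ in a plane, and $q(\lambda)=\norm{\sum_i\lambda_iz_i}^2$.

If the sum is at most $\pi$, increase the angles until it equals $\pi$. This shows that $q\ge0$. If the sum exceeds $\pi$, all three angles are positive. Multiply them by a common factor less than $1$ to make the sum $\pi$. The new angles lie in $(0,\pi/2)$, so $\sum_i\lambda_iz_i=0$ for some positive $\lambda_i$. The original form is negative at this $\lambda$.
\end{proof}

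\subsection{Convex hulls}
For a set $S$ in an open hemisphere, $\sconv S$ consists of the normalized convex combinations of points of $S$. We call $S$ \emph{convex} if $S=\sconv S$. In a gnomonic chart, that is, after central projection to a tangent plane, these are the usual notions.

\begin{lemma}\label{lem:hull}
Let $S\subset\Sph^2$ be compact, and suppose that $u\cdot v>0$ and $\per(u,v,w)\le\pi$ for all $u,v,w\in S$. Then $\sconv S$ has the same properties.
\end{lemma}

\begin{proof}
Compactness and positivity of scalar products are clear. In particular, $\delta=d$ on $\sconv S$. The function $d(\cdot,v)$ is convex along arcs of great circles in the open hemisphere centred at $v$: away from $v$ it satisfies $d''=(1-d'^2)\cot d$. Hence the perimeter is convex in each vertex separately. Moving the vertices one at a time, we can replace all three by points of $S$ without decreasing it.
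\end{proof}

\begin{lemma}\label{lem:convex}
Let $X=-X$ be a closed subset of $\Sph^2$ which is not contained in a great circle, and suppose that $p(X)$ is $3$-small. Then $X\subset C\cup(-C)$ for a compact convex set $C$ of diameter less than $\pi/2$ in which every triangle has perimeter at most $\pi$.
\end{lemma}

\begin{proof}
Call a triple $u,v,w\in X$ \emph{odd} if $(u\cdot v)(v\cdot w)(w\cdot u)\le0$. After changing signs in an odd triple, we may assume that $u\cdot v\ge0$, $v\cdot w\ge0$ and $w\cdot u\le0$. Then $\per(u,v,w)$ is the length of the path from $u$ through $v$ and $w$ to $-u$. By Lemma~\ref{lem:triple} this length is at most $\pi$, so the path is half of a great circle. Thus odd triples are linearly dependent.

If $X$ contained orthogonal vectors $u,v$, every triple $u,v,w$ would be odd, and $X$ would lie in the plane of $u$ and $v$. So no scalar product vanishes on $X$. Suppose that $u,v,w$ is odd. These vectors are then pairwise independent and span a plane. Choose $z\in X$ outside this plane. Multiplying signs shows that one of the triples $u,v,z$ and $v,w,z$ and $w,u,z$ is odd, whereas all three are independent. Hence there are no odd triples.

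Fix $u_0\in X$ and put $S=\{u\in X:u\cdot u_0\ge0\}$. Then $X=S\cup(-S)$, and all scalar products on $S$ are positive. By Lemmas~\ref{lem:triple} and~\ref{lem:hull} we may take $C=\sconv S$.
\end{proof}

\subsection{The inverse image of a ball}
For a unit vector $u\in\C^3$ put $p(u)=(uu^*-I/3)/\sqrt2$. These matrices form a compact set $W$ in the eight-dimensional space of Hermitian matrices of trace zero. Formula~\eqref{eq:distance} remains true with $\cos\delta(u,v)=|u^*v|$, so $\diam W=1$. The following calculation is that of~\cite{ABPR}, written for both fields.

\begin{lemma}\label{lem:sections}
Let $\varepsilon\ge0$, $\theta=(6+18\varepsilon)^{-1/2}$ and $R^2\le1/3-\theta^2/2$. In a suitable orthonormal basis of $\R^3$ or $\C^3$, the inverse image under $p$ of a closed ball of radius $R$ is contained either in the plane $u_3=0$, which is needed only if $\varepsilon=0$, or in a set
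\[
 E=\{u:\norm u=1,\ \beta|u_2|^2+\gamma|u_3|^2\le|u_1|^2\},
\]
where
\begin{equation}\label{eq:relation}
 -1\le\beta\le\gamma,\qquad s:=\beta+\gamma-1>0,\qquad
 \beta+\gamma-\beta\gamma=\varepsilon s^2 .
\end{equation}
\end{lemma}

\begin{proof}
A ball centred at zero has empty inverse image. Otherwise let the centre be $\rho M$, with $\rho>0$, $\tr M=0$ and $\norm M=1$. If $p(u)$ lies in the ball, then
\[
 u^*Mu\ge\frac{\rho^2+1/3-R^2}{\sqrt2\rho}\ge\frac{\rho^2+\theta^2/2}{\sqrt2\rho}\ge\theta .
\]
So $u^*Qu\le0$ for $Q=\theta I-M$. Here $\tr Q=3\theta$ and $\tr Q^2=3\theta^2+1$, so the second elementary symmetric function of the eigenvalues of $Q$ equals $-\varepsilon(\tr Q)^2$. If $Q$ is positive semidefinite, then $\varepsilon=0$ and $Q$ has rank one. If not, rescale $Q$ so that its eigenvalues are $-1\le\beta\le\gamma$.
\end{proof}

\section{A covering lemma on the sphere}\label{sec:covering}
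Fix a regular dodecahedron $\mathcal D$ centred at the origin. A \emph{dodecahedral system} is a family of points $a_x\in\Sph^2$, indexed by the vertices of $\mathcal D$, such that $a_{-x}=-a_x$. For a face $G$ of $\mathcal D$ write $a_G=\{a_x:x\in G\}$.

\subsection{The nerve}
The next proposition and its proof follow~\cite[Section~5]{ABPR}, with weaker hypotheses. We use a theorem of Govc, Marzantowicz, Michalak and Pave\v si\'c~\cite[Theorem~3.6 and Corollary~3.7]{GMMM}: a connected simplicial complex with at most six vertices and fundamental group $\mathbb Z/2\mathbb Z$ is the six-vertex triangulation of $\RP^2$, that is, the antipodal quotient of the icosahedron.

\begin{proposition}\label{prop:structure}
Let $C_1,\ldots,C_m$, $m\le6$, be nonempty compact convex sets, each in an open hemisphere, such that the sets $\pm C_i$ cover $\Sph^2$. Suppose that no $C_i$ meets both $C_j$ and $-C_j$ for any $j$. Then there is a dodecahedral system for which every $a_G$ is contained in one of the sets $\pm C_i$. Moreover, the twelve hulls $\sconv a_G$ cover $\Sph^2$.
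\end{proposition}

\begin{proof}
Thicken each $C_i$ in a gnomonic chart to an open convex set $U_i$. By compactness, the thickening can be so slight that a subfamily of the sets $\pm U_i$ has a common point only if the corresponding sets $\pm C_i$ do.

Consider the images of $U_1,\ldots,U_m$ in $\RP^2$. A nonempty intersection of some of them, including the image of $U_i$, lifts homeomorphically into $U_i$. The lift is an intersection of sets $\pm U_j$ whose signs are determined by the hypothesis, so it is convex. By the nerve theorem~\cite[Corollary~4G.3]{Hatcher}, the nerve $\mathcal N$ of the images is homotopy equivalent to $\RP^2$. Hence $\mathcal N$ is the six-vertex triangulation.

Since one sign determines all the others in any intersection, the nerve of the sets $\pm C_i$ is a double cover of $\mathcal N$, with the deck transformation induced by $u\mapsto-u$. It is connected because $\Sph^2$ is connected. It is therefore the icosahedron, and its triangles correspond to the vertices $x$ of $\mathcal D$. Choose $a_x$ in the corresponding triple intersection, antipodally for antipodal vertices.

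Finally, extend $x\mapsto a_x$ to the boundary of $\mathcal D$, sending edges to short arcs and each face $G$ into the convex set $\sconv a_G$. This can be done so that the extension is odd. An odd continuous map between two-dimensional spheres is onto, by the Borsuk--Ulam theorem.
\end{proof}

\subsection{Faces and Petrie polygons}
A \emph{Petrie polygon} of $\mathcal D$ is the zigzag $v_0,v_1,\ldots,v_9$ of ten edges running around $\mathcal D$ midway between two opposite faces. Reading indices modulo ten, $v_{k+5}=-v_k$, and $v_kv_{k+2}$ is a diagonal of a face. There are six Petrie polygons. Every path of two edges lies in exactly one of them. Consequently each of the $30$ edges occurs twice among them, and each of the $60$ diagonals occurs once.

\begin{proposition}\label{prop:perimeter}
If every $a_G$ in a dodecahedral system has diameter less than $\pi/2$, then some $a_G$ contains the vertices of a triangle of perimeter greater than $\pi$.
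\end{proposition}

\begin{proof}
Suppose not. Let $\ell_1$ and $\ell_2$ be the mean values of $d(a_x,a_y)$ over the edges $xy$ and over the diagonals $xy$, respectively. Each face contains five triangles formed by an edge and two diagonals. The mean perimeter of the $60$ corresponding spherical triangles is $\ell_1+2\ell_2$, so $\ell_1+2\ell_2\le\pi$.

For a Petrie polygon write $b_k=a_{v_k}$. Since $b_{k+5}=-b_k$,
\begin{equation}\label{eq:petrie}
 d(b_k,b_{k+2})+d(b_{k+2},b_{k+4})+d(b_{k+4},b_{k+5})\ge\pi .
\end{equation}
The mean of the left side over all $k$ and all six polygons is again $\ell_1+2\ell_2$. Hence all $60$ triangles have perimeter exactly $\pi$, and equality always holds in~\eqref{eq:petrie}.

Three points on a great circle with mutual distances less than $\pi/2$ have perimeter less than $\pi$. So the vertices of each of the $60$ triangles are linearly independent. In particular, $a_x$ and $a_y$ are independent for every edge or diagonal $xy$.

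Equality in~\eqref{eq:petrie} makes $b_k,b_{k+2},b_{k+4}$ linearly dependent. As $b_k$ and $b_{k+2}$ are independent, all $b_k$ with even $k$ lie in one plane through the origin. The remaining $b_k$ are their antipodes and lie in it as well. Thus for any two adjacent edges $xy$ and $yz$, the pairs $a_x,a_y$ and $a_y,a_z$ span the same plane. The edge graph of $\mathcal D$ is connected, so all twenty points lie in one plane. This contradicts the independence of the vertices of the triangles.
\end{proof}

\section{Completion of the proof}\label{sec:completion}
Call a set \emph{small} to mean, consistently, either that it is $3$-small or that it lies in a closed ball of some fixed radius. In both cases subsets and closures of small sets are small, and a set is small if all its finite subsets are. The compactness argument of de Bruijn and Erd\H os~\cite{dBE} therefore applies. If a set cannot be divided into $k$ small parts, then neither can some finite subset of it.

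In Borsuk's problem one gains a dimension and a part by adding a point at distance $1$ from the whole set, see for instance~\cite{Glazyrin}. For closed balls this step cannot simply be repeated, because two added points may share a ball. We add clusters of points instead.

\begin{lemma}\label{lem:lift}
Let $\nu$ denote either $N_3$ or $\Ncov(\,\cdot\,,1/2)$. Let $X\subset\R^d$ be a compact set of diameter $1$ without isolated points, lying on a sphere of radius less than $1/\sqrt2$, and suppose that $\nu(X)\ge k$. Then for every $j\ge0$ there is a finite set $F\subset\R^{d+j}$ of diameter $1$ with $\nu(F)\ge k+j$.
\end{lemma}

\begin{proof}
We prove more by induction on $j$. For every $m\ge0$, the set $F$ can be chosen on a sphere of radius less than $1/\sqrt2$, and so that $\nu\ge k+j$ still holds after deleting any $m$ points.

Let $j=0$. The complement in $X$ of a finite set is dense in $X$, so it also has $\nu\ge k$. We can therefore select, one after another, $m+1$ disjoint finite subsets of $X$ with $\nu\ge k$. Take their union, together with two points of $X$ at distance $1$.

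For the step, let $F\subset\R^{d+j}$ be the set obtained for $j$ and $m+1$. Assume that it lies on the sphere of radius $r<1/\sqrt2$ about the origin. Put $o_t=(0,t)\in\R^{d+j+1}$ and $t_0=\sqrt{1-r^2}$. All points of $F$ are at distance $1$ from $o_{t_0}$, and a ball of radius $1/2$ containing $o_{t_0}$ contains at most one point at this distance. So no such ball contains $o_{t_0}$ and two points of $F$. As $F$ is finite, the same holds for all points sufficiently close to $o_{t_0}$.

The sphere through $o_t$ containing the sphere of radius $r$ has radius $(r^2+t^2)/(2t)$, which is less than $1/\sqrt2$ for $t$ near $t_0$. Fix $t$ slightly below $t_0$, and add to $F$ any $m+1$ points of this sphere sufficiently close to $o_t$. The diameter remains $1$.

Now delete $m$ points and divide the rest into small parts. One of the new points survives, and its part contains at most one point of $F$. The other parts cover all but at most $m+1$ points of $F$, so there are at least $k+j$ of them.
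\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Suppose that $V$ is a union of six $3$-small sets. Taking closures and inverse images gives a cover of $\Sph^2$ by six closed symmetric sets. Those contained in great circles can be discarded, since the union of the others is closed and dense.

Lemma~\ref{lem:convex} gives at most six convex sets $C_i$ of diameter less than $\pi/2$ such that the sets $\pm C_i$ cover $\Sph^2$. If $C_i$ contained $u\in C_j$ and $v\in-C_j$, we would have both $u\cdot v>0$ and $u\cdot v<0$. So Proposition~\ref{prop:structure} applies. By Proposition~\ref{prop:perimeter}, some $C_i$ contains a triangle of perimeter greater than $\pi$, contrary to Lemma~\ref{lem:convex}.

Thus $N_3(V)\ge7$. The reverse inequality is Proposition~\ref{prop:seven} below. The finite sets are given by Lemma~\ref{lem:lift} with $X=V$, which lies on a sphere of radius $1/\sqrt3$.
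\end{proof}

\section{Area estimates for a larger radius}\label{sec:area}
The proof in~\cite{ABPR} excludes, by an area count, every ball section whose components can reach diameter $\pi/2$. Proposition~\ref{prop:structure} allows such sections, and we only have to exclude pairs of sections whose diameters add up to at least $\pi$.

Take $\varepsilon=1/240$ in Lemma~\ref{lem:sections}. Then $1/3-\theta^2/2>0.25102>0.501^2$. Let $\mu$ be the normalized area on $\Sph^2$. For $\beta\ge0$ define $\alpha\in(0,\pi/2]$ by $\cot^2\alpha=\beta$.

If $\beta>0$, then $E=C\cup(-C)$, where $C$ is the gnomonic image of an ellipse with semiaxes $\beta^{-1/2}$ and $\gamma^{-1/2}$. Thus $\diam C\le2\alpha$. We recall an observation from~\cite[Section~3]{ABPR}. The area density in a gnomonic chart decreases away from the origin, so a planar set of area $\pi t$, together with its antipode, yields a set of measure at most
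\[
 \Phi(t)=1-(1+t)^{-1/2},
\]
the value for a centred disk.

\begin{lemma}\label{lem:area}
Let $E$ be as in Lemma~\ref{lem:sections}, with $\varepsilon=1/240$. Then $\mu(E)<0.185$. Moreover,
\[
 \mu(E)<0.075\ \text{ if }\beta\le\tfrac{17}{20},\quad
 \mu(E)<0.108\ \text{ if }\beta\le1,\quad
 \mu(E)<0.15\ \text{ if }\beta\le\tfrac{20}{17}.
\]
If $\beta\ge17/20$, the hull of any five points of $C$ has measure less than $1/12$.
\end{lemma}

\begin{proof}
By~\eqref{eq:relation}, $s$ is the positive root of
\[
 s^2+240(\beta-1)s-240(\beta^2-\beta+1)=0 .
\]
At this root the left side has positive derivative in $s$, and its derivative in $\beta$ is $240(\gamma-\beta)\ge0$. Hence $s$ and $\gamma=s+1-\beta$ decrease as $\beta$ runs through its range $[-1,\beta_*]$. The endpoint $\beta_*=1.9815\ldots$ is the larger root of $244\beta^2-484\beta+1$, and $\gamma=\beta$ there. For $\beta\ge17/20$ we have $s<42$, so $\beta\gamma=s+1-s^2/240$ also decreases on this part of the range. Solving the quadratic gives
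\[
\begin{array}{c|ccc}
 \beta&0&1/2&17/20\\ \hline
 \gamma>&241&121&41.2
\end{array}
\qquad\qquad
\begin{array}{c|ccc}
 \beta&1&20/17&\beta_*\\ \hline
 \beta\gamma>&15.4&6.84&3.92
\end{array}
\]

Write $u=(\sqrt{1-z^2}\cos\phi,\sqrt{1-z^2}\sin\phi,z)$. Under $\mu$, the variables $z$ and $\phi$ are independent and uniform. On $E$ we have $\gamma z^2\le\cos^2\phi-\beta\sin^2\phi\le1$, so $\mu(E)\le\gamma^{-1/2}$. If $\beta\ge0$, then for $|\phi|\le\pi/2$ the middle expression equals $1-\sin^2\phi/\sin^2\alpha$. It is negative for $|\phi|>\alpha$ and at most $1-\phi^2/\alpha^2$ otherwise. Integration gives $\mu(E)\le\alpha/(2\sqrt\gamma)$. On the ranges $\beta\le0$, $0\le\beta\le1/2$ and $1/2\le\beta\le17/20$ we obtain the respective bounds
\[
 \frac1{\sqrt{241}},\qquad\frac\pi{44},\qquad\frac{\arctan\sqrt2}{2\sqrt{41.2}},
\]
all less than $0.075$.

For $\beta\ge17/20$ use $\mu(E)\le\Phi((\beta\gamma)^{-1/2})$. The second table gives the bounds $0.108$, $0.15$ and $0.185$. Finally, five points in the unit disk span area at most $5/2$. The planar hull of five points of our ellipse thus has area at most $\frac52(3.92)^{-1/2}<0.44\pi$, and $\Phi(0.44)=1/6$.
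\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:radius}]
Suppose that six sets $E_i$, with parameters $\beta_i$ and $\alpha_i$, cover $\Sph^2$. Since $0.075+5\cdot0.185=1$, every $\beta_i$ exceeds $17/20$. Write $E_i=C_i\cup(-C_i)$.

If $C_i$ contains $u\in C_j$ and $v\in-C_j$, then $i\ne j$ and
\[
 \pi=d(u,v)+d(u,-v)\le2\alpha_i+2\alpha_j .
\]
Hence $\beta_i\beta_j\le1$. One of these two numbers is then at most $1$, and the other is at most $20/17$. The total measure of the six sets is less than $0.108+0.15+4\cdot0.185<1$, which is impossible.

So Proposition~\ref{prop:structure} applies, and twelve five-point hulls cover $\Sph^2$. Each has measure less than $1/12$, a contradiction. The finite subset comes from the compactness argument of Section~\ref{sec:completion}, after adding two points of $V$ at distance $1$.
\end{proof}

\section{The complex projective plane}\label{sec:complex}
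The image under $p$ of a complex projective line is a round two-dimensional sphere, which a ball meets in a circular cap. We bound the efficiency of any cover by caps and then average over all lines.

The first step is L.~Fejes T\'oth's polytope method for covers by circles~\cite[Chapter~V]{FT}. We use the classical fact that, among convex $k$-gons in a cap smaller than a hemisphere, the regular inscribed one has the largest area. If the cap has normalized area $f$, and $c=1-2f$ is the cosine of its radius, then the normalized area of this polygon is
\[
 A_k(f)=\frac12-\frac k{2\pi}\arctan\Bigl(c\tan\frac\pi k\Bigr).
\]

\begin{lemma}\label{lem:caps}
If finitely many closed caps with normalized areas $f_i\in(0,1/2)$ cover $\Sph^2$, then
\[
 \sum_i\Bigl(3+\frac{30f_i}{1-f_i}\Bigr)\ge62 .
\]
\end{lemma}

\begin{proof}
We first show that for $k\ge3$ and $0<f<1/2$,
\begin{equation}\label{eq:polygon}
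 A_k(f)\le\frac{3f}{5(1-f)}+\frac{k-3}{50}.
\end{equation}
The derivative of $\arctan(c\tan t)$ is
\[
 \frac c{1-(1-c^2)\sin^2t}\ge c+c(1-c^2)\sin^2t .
\]
Integration over $[0,\pi/k]$ gives
\[
 A_k(f)\le f-4f(1-f)(1-2f)\,d_k,\qquad
 d_k=\frac14-\frac k{8\pi}\sin\frac{2\pi}k>0 .
\]
Put
\[
 G=f-\frac{3f}{5(1-f)}=\frac{f(2/5-f)}{1-f}\le\frac85-2\sqrt{\frac35}<0.051 .
\]
Inequality~\eqref{eq:polygon} is now clear if $G\le0$ or $k\ge6$. In the remaining cases use the identity
\[
 (1-f)^2(1-2f)-\frac{15}8\Bigl(\frac25-f\Bigr)=\Bigl(f-\frac14\Bigr)^2(4-2f).
\]
It shows that $4f(1-f)(1-2f)\ge\frac{15}2G$, and hence
\[
 A_k(f)-\frac{3f}{5(1-f)}\le G\Bigl(1-\frac{15}2d_k\Bigr).
\]
Since $d_3>0.14$, $d_4>0.09$ and $d_5>0.06$, the right side is less than $0$, $0.02$ and $0.04$ for $k=3,4,5$, respectively. This proves~\eqref{eq:polygon}.

Write the caps as $\{u:u\cdot z_i\ge c_i\}$, where $\norm{z_i}=1$ and $c_i>0$. The polyhedron $\{x:x\cdot z_i\le c_i\text{ for all }i\}$ has the origin in its interior. It lies in the unit ball, because the caps cover the sphere. Let it have $m$ facets, with $k_i$ sides. Their radial projections tile $\Sph^2$, and each lies in its own cap. Euler's formula gives $\sum k_i\le6m-12$. Summing~\eqref{eq:polygon} over the facets, we get
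\[
 1\le\frac35\sum_i\frac{f_i}{1-f_i}+\frac{3m-12}{50},
\]
and $m$ is at most the number of caps.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:complex}]
By Lemma~\ref{lem:lift} it suffices to prove that $\Ncov(W,1/2)\ge11$. Suppose that $N$ balls of radius $1/2$ cover $W$, and apply Lemma~\ref{lem:sections} with $\varepsilon=0$. Sections lying in a plane $u_3=0$ are nowhere dense and can be discarded. Each of the others lies in a set $E=\{u:u^*Qu\le0\}$, where $Q$ has eigenvalues $(q_1,q_2,q_3)=(-1,\beta,\gamma)$. By~\eqref{eq:relation},
\[
 1<\beta\le\gamma,\qquad \sigma:=\beta+\gamma=\beta\gamma\ge4 .
\]

Let $w$ be a uniformly distributed unit vector in $\C^3$, and consider the projective line $w^\perp$. Fix one set $E$, and let $-x\le y$ be the eigenvalues of the form $Q$ restricted to $w^\perp$. In an eigenbasis of $Q$,
\[
 (t+x)(t-y)=\sum_{i=1}^3|w_i|^2\prod_{j\ne i}(t-q_j).
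\]
The vector $(|w_1|^2,|w_2|^2,|w_3|^2)$ is uniformly distributed on the simplex. For $\beta<\gamma$, the right side maps this simplex affinely and bijectively onto the set of monic quadratics whose roots interlace the $q_i$. The change of variables from coefficients to roots has Jacobian $x+y$. Hence $(x,y)$ has density
\[
 \frac{2(x+y)}{(1+2\sigma)(\gamma-\beta)},\qquad -\beta\le x\le1,\quad\beta\le y\le\gamma .
\]

If $x<0$, the line misses $E$. If $x>0$, it meets $E$ in a cap of normalized area $f=x/(x+y)<1/2$, because the squared modulus of a coordinate of a random unit vector in $\C^2$ is uniform on $[0,1]$. Note that $f/(1-f)=x/y$. Integrating, we find
\[
 \mathbb P(x>0)=\frac{1+\sigma}{1+2\sigma}\le\frac59
\]
and
\[
 \mathbb E\Bigl[\frac xy\,\mathbf 1_{x>0}\Bigr]
 =\frac2{1+2\sigma}\Bigl(\frac12+\frac13\cdot\frac{\log\gamma-\log\beta}{\gamma-\beta}\Bigr)
 \le\frac29\Bigl(\frac12+\frac16\Bigr)=\frac4{27}.
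\]
Here we used that the logarithmic mean of $\beta$ and $\gamma$ is at least $\sqrt{\beta\gamma}\ge2$. Both bounds extend to $\beta=\gamma$ by continuity.

The caps obtained from our sets cover almost every line. Taking expectations in Lemma~\ref{lem:caps} gives
\[
 62\le N\Bigl(3\cdot\frac59+30\cdot\frac4{27}\Bigr)=\frac{55N}9 .
\]
Thus $N\ge558/55>10$.
\end{proof}

\section{A partition of the example into seven sets}\label{sec:seven}
It remains to show that the lower bound for $N_3(V)$ is attained.

\begin{proposition}\label{prop:seven}
The set $V$ is a union of seven $3$-small sets.
\end{proposition}

\begin{proof}
We represent points of $\Sph^2$ by nonzero vectors. Put
\[
 A=(6,8,13),\quad B=(9,10,8),\quad C=(4,0,1),\quad D=(1,3,0).
\]
A superscript lists the coordinates whose signs are changed; for example, $A^1=(-6,8,13)$. Consider the polygons
\begin{align*}
 P_0&=\sconv\{A,A^1,A^2,A^{12}\},&
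 P_1&=\sconv\{A,A^1,B,B^1,D,D^1\},\\
 P_2&=\sconv\{A,A^2,B,B^2,C\},&
 P_3&=\sconv\{B,B^3,C,C^3,D\}.
\end{align*}

Let $A'=(6,0,13)$ and $A''=(0,8,13)$, and let $e_1,e_2,e_3$ be the coordinate vectors. The arcs $AA'$, $AA''$, $AB$, $BC$ and $BD$ cut the positive octant into the polygons
\[
 e_3A'AA'',\qquad De_2A''AB,\qquad A'CBA,\qquad Ce_1DB .
\]
They lie in $P_0,P_1,P_2,P_3$, respectively. So the images of the $P_i$ under all changes of signs cover $\Sph^2$. There are two images of $P_0$ and four of each other polygon. They form seven antipodal pairs, and hence give seven sets covering $V$.

Up to symmetry, the distances between vertices of the same polygon are as follows, in degrees and rounded upwards:
\[
\begin{array}{cccccccccc}
 AA^1&AA^2&AA^{12}&AB&AB^1&AB^2&AC&AD&AD^1&DD^1\\
 43&59&76&23&60&73&57&55&70&37\\[4pt]
 BB^1&BB^2&BB^3&BC&BC^3&BD&BD^1&CC^3&CD&\\
 71&80&62&48&65&39&65&29&73&
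\end{array}
\]
All are less than $90$. Adding them over the triples of vertices, the largest sums are $178$ in $P_0$, $180$ in $P_1$ (for $A,B^1,D$), $178$ in $P_2$ (for $A^2,B,C$) and $177$ in $P_3$ (for $B^3,C,D$). By Lemmas~\ref{lem:hull} and~\ref{lem:triple}, each $p(P_i)$ is $3$-small.
\end{proof}

\section*{AI use disclosure}
This paper was written by an AI system. The proofs do not rely on computer calculations.

\end{document}
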